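# Failure of Mixing Estimates for Passive Scalar Transport by Potential Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that transport along a nearly incompressible gradient field can be ill-posed when the Laplacian of the potential is a measure. Our velocity is the Coulomb field of a positive measure on a moving curve, and the density takes only two values. It follows that the total compression of a potential flow does not limit mixing at any rate. The construction wrinkles a compression front on infinitely many scales, so that a single measure drives the stirring on all of them.

## 1 Introduction

This paper concerns transport along gradient vector fields at the endpoint of the DiPerna–Lions theory [11]. Two theories reach this endpoint. Ambrosio [2] allows the derivative of the velocity to be a measure. Bianchini and Bonicatto [4] extended his theorem to nearly incompressible fields, meaning fields that transport a density bounded above and below. Bouchut and Crippa [6] instead allow the derivative to be a singular integral of an $L^1$ function. For $u=\nabla\phi$, the first theory applies when $\nabla^2\phi$ is a measure, and the second when $\Delta\phi\in L^1$. The natural class containing both is the one where $\Delta\phi$ is a measure.

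The question has a quantitative side. Huysmans and Said [13] showed that uniqueness and weak compactness together force a uniform bound on mixing by divergence-free $BV$ fields, and they made this bound explicit. Bou-Rabee and Cooperman [7] have since shown that the bound cannot be exponential, disproving Bressan's conjecture [8]. For a potential flow one may ask whether the total compression $\iint|\Delta\phi|$ gives a bound of any kind.

We show that in this class there is neither uniqueness nor a mixing bound. More precisely, consider bounded weak solutions on $\mathbb R^2\times[0,1]$ of
$$\partial_t\rho+\nabla\cdot(u\rho)=0,\tag{1}$$
and write $\rho_t$ for the weak trace at time $t$.

**Theorem A.** *Let $2\le p<\infty$. There are $S>1$ and a field $u=\nabla\phi\in L^\infty_tL^p_{\rm loc}$ such that:*

1. *at each time, $u$ is the Coulomb field of $-\Delta\phi$, which is a nonnegative measure of mass at most $4\pi$ carried by a closed curve;*
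2. *equation (1) has a solution $D$ with values in $\{1,S\}$;*
3. *equation (1) has two different solutions with the same initial datum, both lying between $D$ and $3D$.*

Reversing time in the approximations of this field gives the corresponding statement about mixing.

**Corollary B (No mixing bound).** *There are $S,c>0$ and a ball in $\mathbb R^2$ with the following property. For every $\epsilon>0$ there is a field $u=\nabla\phi\in L^\infty_tBV_{\rm loc}$ which transports a density with values in $\{1,S\}$ and satisfies $\sup_t|\Delta\phi|(\mathbb R^2)\le4\pi$, and a solution of (1) supported in the ball, such that*
$$|\rho|\le S,\qquad \|\rho_0\|_{W^{-1,1}}\ge c,\qquad \|\rho_1\|_{W^{-1,1}}\le\epsilon .$$

The sign in Theorem A is that of the Aronson–Bénilan estimate [3], since the pressure $-\phi$ is subharmonic. That estimate and two-sided bounds on the density are therefore not enough for well-posedness. For the porous medium equation itself, Jacobs [14] constructs flows using further structure of the equation.

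In contrast, if $\Delta\phi\in L^p$ with $p>1$, then $u\in W^{1,p}$ and mixing is at most exponential [9]. Singular integrals of measures were singled out as an open case in [6], whose $L^1$ theory was extended to distributional solutions in [10]. The closest result to ours is due to Nguyen [17]. He proves well-posedness for singular integrals of $BV$ fields with absolutely continuous divergence. He also gives a divergence-free counterexample for singular integrals of measures, with suitably chosen kernels. Here the kernel is prescribed to be the Coulomb kernel. For divergence-free fields with measure vorticity, see [1] for uniqueness in the autonomous planar case and [16] for a recent negative result on renormalisation.

We do not determine the optimal mixing rate for $BV$ fields. We also do not claim that our velocity is bounded, or that it solves a nonlinear evolution equation. We work in the plane; higher dimensions follow, with a locally finite measure, by adding dummy variables.

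### 1.1 Motivation

Consider a front across which the density jumps from $1$ to $S$. Its compression is proportional to the mass flux through it. As long as this flux is positive, the total compression depends only on the area swept out, however wrinkled the front may be. A small wrinkle multiplies the flux by a factor close to one. We may therefore superpose infinitely many wrinkles, as in a Riesz product, at no extra cost. A different way of sharing one cost between many scales underlies [7].

Behind the front, the fluid recedes only at relative speed $1/S$. It stays close to each wrinkle for a long time and is sheared by the Stokes drift [18]. Small random kicks between the shears make the stretching multiplicative, in the spirit of [5]. We shall see that one generation of wrinkles stretches by $\exp(c\log^2S)$, whereas consecutive scales need only differ by a power of $S$. Arbitrarily close particles are then driven a fixed distance apart.

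## 2 Outline of the proof

We identify $\mathbb R^2$ with $\mathbb C$ and put $s=1/S$.

### 2.1 Moving fronts

Let $\Gamma_t$ be a smooth Jordan curve with interior $\Omega_-$, exterior $\Omega_+$, outer normal $\nu$, clockwise tangent $\tau$, arclength $dl$ and normal velocity $V$. Put $D=1$ on $\Omega_-$ and $D=S$ on $\Omega_+$.

A *front solution* is a field $u=\overline{F_\pm'}$ on $\Omega_\pm$, with $F_\pm$ holomorphic and possibly multivalued, which is smooth up to $\Gamma$, vanishes at infinity, and satisfies
$$u_+\cdot\tau=u_-\cdot\tau,\qquad \gamma:=u_-\cdot\nu-V=S(u_+\cdot\nu-V)>0\quad\text{on }\Gamma.\tag{2}$$
In terms of the potentials, the two equalities read
$$d\operatorname{Re}(F_+-F_-)=0,\qquad d\operatorname{Im}(F_+-sF_-)+(1-s)V\,dl=0.\tag{3}$$
For a front solution, $D$ solves (1) and $u=\nabla\phi$, where
$$-\Delta\phi=(1-s)\gamma\,dl,\qquad \int_\Gamma\gamma\,dl=-\frac{d}{dt}|\Omega_-|.\tag{4}$$
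Every trajectory crosses $\Gamma$ at most once, and does so transversally. Hence there is a unique flow $X_t$, which is bijective and pushes $D_0$ forward to $D_t$.

We start from the circle $\Gamma^0_t$ of radius $2-t$, with $u^0_-=0$, $u^0_+=-(1-s)(2-t)z/|z|^2$ and $\gamma^0=1$. Our building block is a periodic perturbation of a flat front.

**Proposition 2.1.** *Let $f,g$ be real trigonometric polynomials with mean zero and degree at most two. If $f$, $g$ and $s\ge0$ are small, there are unique $2\pi$-periodic holomorphic functions $G_\pm[f,g]$ above and below the graph $y=f(x)$, tending to zero as $y\to\pm\infty$, for which*
$$\begin{aligned}&\operatorname{Re}(G_+-G_-)-(1-s)f=P_*[f,g],\\ &\operatorname{Im}(G_+-sG_-)+(1-s)(f+\partial_x^{-1}g)=Q_*[f,g]\end{aligned}\tag{5}$$
*are constant on the graph. In the coordinates $(x,y-f(x))$, they depend smoothly on $(f,g,s)$ with values in $C^{10}$. Their spatial derivatives up to this order are $O((|f|+|g|)e^{-|y|})$.*

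Here $\partial_x^{-1}$ is the primitive with mean zero. If $g$ is the time derivative of $f$, then (5) is exactly (3) for the potentials $(1-is)z+G_+$ and $(1-i)z+G_-$. The corresponding flux is $1+O(|f|+|g|)$.

### 2.2 Wrinkling the front

We fix small absolute constants $\delta,\varkappa,\beta$, in this order, and then take $S$ large. Implicit constants may depend on $\delta$, but not on $\varkappa,\beta,S$ or the generation, unless indicated. Put
$$H=\log^2S,\quad R_0=S^{100},\quad R=S^{101},\quad\Lambda=S^{300},\quad\ell_n=\delta^2\Lambda^{-n}.$$
Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-R,R]$ and to $0$ outside $[-R-R_0,R+R_0]$, with $|\chi^{(k)}|\lesssim_kR_0^{-k}$. Given a phase $\alpha$, define the profile
$$f(x,\theta)=\begin{cases}\beta\,[a(\theta)\sin(x-\theta+\alpha)+2b(\theta)\sin2(x-\theta+\alpha)],&0\le\theta\le1,\\ \beta\min(\theta-1,1,S-\theta)\cos x,&1\le\theta\le S,\end{cases}$$
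where $a=\sin2\pi\theta$ and $b=1-\cos2\pi\theta$. We call $[0,1]$ the *kick* and $[2,S-1]$ the *hold*.

Suppose that $(\Gamma^{n-1},u^{n-1})$ has been constructed. A *centre* is a point $c(t)\in\Gamma^{n-1}_t$ which moves according to
$$\dot c=u_+^{n-1}(c)-\gamma_c(\tau+s\nu),\qquad\gamma_c=\gamma^{n-1}(c).$$
By (2), it stays on the curve. Its *clock* starts at zero and satisfies $\dot\theta=\gamma_c/\ell_n$. Its *frame* has origin $c(t)$, unit of length $\ell_n$, and axes equal to the initial values of $\tau,\nu$.

A *packet* is a centre together with a phase, and it lives until $\theta=S$. Candidate packets arrive on $\Gamma^{n-1}_t$ as a Poisson process of intensity $\gamma^{n-1}dl\,dt/(RS\ell_n^2)$, with independent uniform phases. A candidate is accepted if no living packet of generation $n$ has its centre within distance $10R\ell_n$.

In the frame of a living packet, $\Gamma^{n-1}$ is a graph $y=h$. We obtain $\Gamma^n$ by replacing $h$ with
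$$h+W,\qquad W=\partial_x(\chi\,\partial_x^{-1}f)=\chi f+O(1/R_0).$$
Since $W$ is a derivative, the enclosed area remains $\pi(2-t)^2$.

**Proposition 2.2.** *Each $\Gamma^n$ carries a front solution $u^n$, adapted to the randomness up to the present time. For all $t$ and all $x\in\Gamma^n_t$:*

- **(a)** *$\Gamma^n\cap B(x,10\ell_n)$ is a single arc with curvature at most $\delta/\ell_n$;*
- **(b)** *$|u^n(z)-u^n(z')|\le\delta\gamma^n(x)(|z-z'|/\ell_n)^{1/2}$ for $z,z'$ in this ball on the same side of $\Gamma^n$;*
- **(c)** *for $n\ge1$, the vertical displacement from $\Gamma^{n-1}$ to $\Gamma^n$ moves points by at most $\delta\ell_n$, and changes lengths and the flux by factors in $[1/2,2]$.*

*For $S$ large depending on $p$, the fields $u^n$ converge in $L^\infty_tL^p_{\rm loc}$ and the densities $D^n$ converge in $L^\infty_tL^1_{\rm loc}$.*

### 2.3 Separation of trajectories

Let $X^N$ be the flow of $u^N$. The following estimate is uniform in the initial distance between the two particles.

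**Proposition 2.3.** *There is $c_*>0$ with the following property. Let $x$ be uniform in $B(0,2)$ and let $x'$ be uniform in $B(x,\epsilon)$, independently of the packets. For every $\epsilon\in(0,1)$ and all sufficiently large $N$,*
$$\mathbb P\Big(\sup_t|X^N_t(x)-X^N_t(x')|\ge c_*\Big)\ge\frac13 .$$

For some realisation, the flows therefore fail to be compact in measure. Theorem A and Corollary B follow by taking weak limits.

## 3 Main results

### 3.1 Proof of Proposition 2.2

The claims hold for $n=0$. Assume them up to generation $n-1$, and write $\ell=\ell_n$. Since $(1-s)\gamma=|u_+-u_-|$, property (b) implies that the flux varies by a factor $1+O(\delta)$ on the ball in (a).

**Step 1: Frames.** Consider any centre, for clock times up to $S^2$, on the square $|x|,|y|\le100R$ of its frame. By (a) and (b), the fields $u^{n-1}_\pm$ and the velocity of centres oscillate on this square by $O(S^{-99}\gamma_c)$.

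Centres therefore move by $O(S^{-97})$ relative to one another, and their clocks agree to the same precision. Initially the curve is within $O(R^2/\Lambda)$ of the horizontal axis, and its curvature is always $O(1/\Lambda)$. It follows that $\|h\|_{C^2}\le S^{-90}$ throughout, and that in $C^{1/2}$ on either side,
$$\frac{u^{n-1}_+-\dot c}{\gamma_c}=(1,s)+O(S^{-90}),\qquad\frac{u^{n-1}_--\dot c}{\gamma_c}=(1,1)+O(S^{-90}).\tag{6}$$
The frames of two nearby centres differ by a horizontal translation, up to $O(S^{-90})$. In particular, living packets stay at least $9R\ell$ apart, and $\Gamma^n$ is well defined. Since $\|W\|_{C^3}\lesssim\beta$, property (a) and the geometric part of (c) hold.

**Step 2: The geometry at larger scales.** For $x\in\Gamma^n$, let $x_j\in\Gamma^j$ be the corresponding point. Define
$$w(x,r)=\gamma^j(x_j)\quad\text{for }\ell_{j+1}\le r<\ell_j,\qquad w(x,r)=1\quad\text{for }r\ge\ell_0.$$
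The curve $\Gamma^n$ lies within $2\delta\ell_{j+1}$ of $\Gamma^j$. Each generation changes lengths and fluxes by a factor of at most two, and $\Lambda$ is large. This gives the following three properties.

- **(G1)** For $r\le\ell_0$, the set $\Gamma^n\cap B(x,r)$ lies within $C\delta r$ of a line, with $C$ independent of $\delta$. The two parts of the ball outside this strip lie on opposite sides of $\Gamma^n$.
- **(G2)** If $\ell\le r'\le r$ and $|x-x'|\le2r$, then both $w(x',r')/w(x,r)$ and its reciprocal are $\lesssim(r/r')^{1/20}$.
- **(G3)** For $\ell\le r'\le r$, the $r'$-neighbourhood of $\Gamma^n$ meets $B(x,r)$ in area $\lesssim r'r(r/r')^{1/20}$.

For a function $b$ on $\Gamma^n$, let $\|b\|$ be the least $M$ such that, for all $x\in\Gamma^n$ and $r\ge\ell$,
$$\operatorname*{osc}_{B(x,r)}b\le Mw(x,r)(\ell r)^{1/2},\qquad|\partial_lb(x)|+\ell^{1/2}[\partial_lb]_{1/2,B(x,\ell)}\le Mw(x,\ell).$$
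The following linear estimate is proved in the appendix.

**Proposition 3.1.** *Let $\|P\|+\|Q\|\le\varepsilon$. Let $g_\pm$ be functions on $\overline{\Omega_\pm}$, supported within $2H\ell$ of $\Gamma^n$, whose $C^{1/2}$ norms on $B(x,3H\ell)$, in units of $\ell$, are at most $\varepsilon w(x,\ell)$. Then there are bounded functions $E_\pm$ with $\bar\partial E_\pm=g_\pm$ such that, up to constants,*
$$\operatorname{Re}(E_+-E_-)=P,\qquad\operatorname{Im}(E_+-sE_-)=Q\quad\text{on }\Gamma^n.$$
*If $x$ is a point of $\Gamma^n$ nearest to $z$ and $r=\max(|z-x|,\ell)$, then on either side*
$$|\nabla E(z)|+r^{1/2}[\nabla E]_{1/2,B(z,r/2)}\lesssim H^3\varepsilon\,w(x,r)(\ell/r)^{1/2}.$$

**Step 3: Approximate potentials.** Work in the frame of a packet. Extend $F^{n-1}_\pm$ across $y=h$ by the reflection
$$F(x,h-a)=4F(x,h+a/2)-3F(x,h+a).$$
This reproduces affine functions and preserves the $C^{1/2}$ bound (6) up to a constant.

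Put $Y=y-h-W$. Let $\mathcal G_\pm$ be the function $G_\pm[\chi(x)f,\chi(x)\partial_\theta f]$, evaluated at the flattened coordinates $(x,Y)$ and cut off smoothly between $|Y|=H/2$ and $|Y|=H$. On the two sides of $\Gamma^n$, set
$$\tilde F_\pm=F^{n-1}_\pm+\sum_{\text{packets}}\gamma_c\ell\,\mathcal G_\pm .$$

The error $g_\pm=\bar\partial\tilde F_\pm$ has four sources. The extension and the slope of $h$ contribute $O(S^{-90})$, the variation of $\chi$ contributes $O(1/R_0)$, and the cutoff contributes $O(e^{-H/2})$. Hence $g_\pm=O(S^{-80}\gamma_c)$ in $C^{1/2}$.

We next compute the defects in (3). Moving from $y=h$ to $y=h+W$ changes $F^{n-1}_\pm$ by
$$\ell W\,(u_{\pm,2}+iu_{\pm,1})(c)+O(S^{-80}\gamma_c\ell)$$
in $C^{1,1/2}$. It changes the primitive of $V\,dl$ by exactly
$$\ell\,(-\dot c_1W+\gamma_c\,\chi\,\partial_x^{-1}\partial_\theta f).$$
Only the differences $u_\pm-\dot c$ enter the resulting defects. By (6), the primitives of the two expressions in (3) change, up to the same error, by
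$$-(1-s)\gamma_c\ell\,\chi f\qquad\text{and}\qquad(1-s)\gamma_c\ell\,\chi\,(f+\partial_x^{-1}\partial_\theta f).$$
We now add $\mathcal G_\pm$ and use (5). The defects $P,Q$ of $\tilde F$ are supported in the packets, where
$$(P,Q)=\gamma_c\ell\,\big((P_*,Q_*)[\chi f,\chi\partial_\theta f]+O(S^{-80})\big)$$
in $C^{1,1/2}$ on unit intervals. The main term in the bracket is bounded and varies on the scale $R_0$. By (G2), the oscillation of $P$ or $Q$ on a ball of radius $\lambda\ell$, with $\lambda\ge1$, is therefore
$$\lesssim w(x,\lambda\ell)\,\ell\,\lambda^{1/20}\big(\min(1,\lambda/R_0)+S^{-80}\big).$$
Hence $\|P\|+\|Q\|\lesssim R_0^{-9/20}=S^{-45}$.

**Step 4: Correction.** Apply Proposition 3.1 with $\varepsilon=S^{-40}$, and put $F^n=\tilde F-E$. These potentials are holomorphic and satisfy (3) exactly. They are smooth up to $\Gamma^n$ by elliptic regularity for transmission problems. The construction at time $t$ uses only the past.

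Near $\Gamma^n$, the difference between $u^n$ and the extension of $u^{n-1}$ is $O(\beta\gamma^{n-1})$ in $C^{1/2}$. The jump of $u^n$ therefore gives $\gamma^n=(1+O(\beta))\gamma^{n-1}>0$. Properties (b) and (c) follow if $\beta$ is small compared with $\delta$.

We record two further consequences. At distance $d\ge2H\ell$ from $\Gamma^n$,
$$|u^n-u^{n-1}|\le S^{-30}w(x,d)(\ell/d)^{1/2}.\tag{7}$$
In the frame of a packet, for $S^{-4}\le Y\le10H$,
$$\frac{u^n-\dot c}{\gamma_c}=(1,s)+\overline{G_+'[\chi f,\chi\partial_\theta f]}+O(S^{-29}).\tag{8}$$
Away from the packets, (8) holds with $f=0$.

Since $2^{-n}\le\gamma^n\le2^n$, we have everywhere
$$|u^n-u^{n-1}|\lesssim2^n\min\big(1,(H\ell_n/d)^{1/2}\big).$$
By (G3), $d^{-1/2}$ is locally integrable, uniformly in $n$. Thus $\|u^n-u^{n-1}\|_{L^p_{\rm loc}}\lesssim2^n(H\ell_n)^{1/2p}$, which is summable for large $S$. The convergence of the densities follows from (c) and (G3). ∎

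### 3.2 Proof of Proposition 2.3

Write $u=u^N$, $X=X^N(x)$ and $X'=X^N(x')$, and let $\mathcal F_t$ be the natural filtration. By conservation of mass, $X$ crosses $\Gamma^N$ before time $1/2$ with probability $7/16$. We work on this event.

Let $d_j$ be the distance from $X$ to $\Gamma^j$. Let $t_N$ be the first time after the crossing at which $d_N=S^{-3}\ell_N$. Inductively, let $t_{j-1}$ be the first time after $t_j$ at which $d_{j-1}=S^{-3}\ell_{j-1}$.

**Step 1: Between two generations.** Suppose that $X$ is outside $\Gamma^j$ and that $4H\ell_{j+1}\le d_j\le S^{-3}\ell_j$. For $j=N$, no lower bound is needed. Let $\gamma$ be the value of $\gamma^j$ at the nearest point of $\Gamma^j$. By (2), (b), and (7) summed over the later generations,
$$\dot d_j=s\gamma\,(1+O(S^{-1/2})).$$
Interior estimates for holomorphic functions give, on $B(X,d_j/4)$,
$$d_j|\nabla u|+d_j^2|\nabla^2u|\lesssim\gamma\Big[(d_j/\ell_j)^{1/2}+S^{-30}(\ell_{j+1}/d_j)^{1/2}\Big],$$
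where the last term is absent for $j=N$. We integrate using $dt\approx S\,dd_j/\gamma$. The particle crosses this range of distances monotonically, with $\int|\nabla u|\,dt\lesssim S^{-1/2}$.

**Step 2: The height of the particle.** Let $j\ge1$. At time $t_j$, start a reference centre on $\Gamma^{j-1}$ at the point nearest to $X$. We follow $X$ in clock time, in the frames of generation $j$, until it reaches height $y=5H$. Step 1 then applies with $j-1$.

During the life of a packet, $X$ moves by $O(S)$. We may thus freeze $\chi$ at its value $\kappa\in[0,1]$ at the particle, taken at the birth of the packet, or at $t_j$ if this is later. We say that $X$ *meets* the packet if $\kappa>0$. It meets at most one packet at a time.

By (7), (8) and interior estimates, the velocity on the disc of radius $S^{-4}$ about $X$ is
$$v+O(S^{-20})\ \text{ in }C^2,\qquad v=(1,s)+\overline{G_+'[\kappa f,\kappa\partial_\theta f]},\tag{9}$$
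as long as $Y:=y-\kappa f\ge S^{-3}/2$. When no packet is being met, we take $f=0$.

The flux condition for $v$ on the graph gives
$$\dot Y=s(1+O(\beta))+O(\beta Y).$$
Thus $\dot Y\ge s/2$ whenever $Y\le2s$. It follows that (9) remains valid, that $Y$ reaches $s$ within two units of time, and that it never falls below $s$ again.

During a hold, $v$ is steady, with stream function
$$\Psi=\eta-sx,\qquad\eta=\operatorname{Im}(z+G_+)=y+O(\beta).$$
Hence $\dot\eta=s(1+O(\beta))$. During the remaining three time units of a packet, $\dot y=O(\beta)$. Therefore
$$y(\theta')-y(\theta)=s(1+O(\beta))(\theta'-\theta)+O(\beta).\tag{10}$$
The particle reaches height $5H$ in clock time $O(SH)$. It meets $O(H)$ packets, and the heights at consecutive births differ by at least $1/2$.

Since $\gamma^j\ge2^{-j}$, Steps 1 and 2 show that $t_0<1$ when $S$ is large.

**Step 3: The linearised flow through a packet.** Let $Z$ solve the linearised equation along $X$. We use the coordinates $(Z_1,Z_2-sZ_1)$ and their Euclidean norm. The initial period with $Y<s$ has bounded distortion, and the periods without a packet are negligible.

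For a packet met at height $y$, put $k=\beta e^{-y}+S^{-15}$. We claim that its propagator has the form
$$M=(I+O(k))\begin{pmatrix}1&\sigma\\0&1\end{pmatrix}(I+O(k)),\qquad|\sigma|\lesssim Sk^2+k.\tag{11}$$
Moreover, $\sigma\gtrsim S\beta^2e^{-2y}$ if the whole packet is met, $\kappa=1$ and $y\le\frac13\log S$.

Outside the hold, the propagator is $I+O(k)$ by (9). During the hold, use the conformal coordinate $\zeta=\xi+i\eta=z+G_+(z)$. By (5), $\eta$ oscillates by only $O(\beta s)$ on the graph. Since $Y\ge s$, the level line of $\eta$ through $X$ lies above the graph. Write
$$\frac{dz}{d\zeta}=1+\sum_{m\ge1}c_me^{im\zeta},\qquad\Pi(\eta)=1+\sum_{m\ge1}|c_m|^2e^{-2m\eta},$$
and define
$$\Theta=\frac1{\Pi(\eta)}\int_0^\xi\Big|\frac{dz}{d\zeta}\Big|^2d\xi=x+O(k).$$
Then $(v-(0,s))\cdot\nabla\Theta=1/\Pi(\eta)$, and $0\le(1/\Pi)'\lesssim k^2$. For $\kappa=1$, (5) gives $|c_1|=\beta(1+O(\beta+s))$, so that $(1/\Pi)'\gtrsim\beta^2e^{-2y}$.

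Put $A=d\Theta(Z)$ and $J=d\Psi(Z)$. These differ from the coordinates of $Z$ by a matrix $I+O(k)$. Since $v\cdot\nabla\Psi=0$ and $d\eta=d\Psi+s\,dx$,
$$\dot J=O(S^{-20})|Z|,\qquad\dot A=(1/\Pi)'J+O(ks+S^{-20})|Z|.$$
Without the terms of size $S^{-20}$, this system is triangular. Over time $S$, its diagonal entries are $e^{O(k)}$ and $1$, and its off-diagonal entry is comparable to $\int(1/\Pi)'\,d\theta$, up to $O(k)$. Its propagators and their inverses have norm $O(S)$. By Duhamel's formula, the omitted terms contribute a factor $I+O(S^{-16})$. This proves the claim.

**Step 4: The kick.** Suppose that a packet with $\kappa=1$ is born when $X$ is at height $y\ge1$. First take $s=0$, and use the coordinate $\xi=x-\theta+\alpha$, which moves with the unperturbed fluid. By (5), the stream function equals $\beta(\dot a\cos\xi+\dot b\cos2\xi)$ on the graph, up to a constant. It thus has the expansion $\beta\psi_1+\beta^2\psi_2+O(\beta^3e^{-y})$, where
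$$\psi_1=\dot a\,e^{-y}\cos\xi+\dot b\,e^{-2y}\cos2\xi .$$
The function $\psi_2$ is harmonic and, up to a constant,
$$\psi_2|_{y=0}=(a\sin\xi+2b\sin2\xi)(\dot a\cos\xi+2\dot b\cos2\xi).$$
Since $\oint a\,db=\pi$, we get $\int_0^1\psi_2\,d\theta=-2\pi e^{-y}\sin\xi$.

The net displacement vanishes to first order in $\beta$. Let $v_1,v_2$ be the fields with stream functions $e^{-y}\cos\xi$ and $e^{-2y}\cos2\xi$. The second-order displacement is the sum of the contribution of $\psi_2$ and the drift $\pi(v_1\cdot\nabla v_2-v_2\cdot\nabla v_1)$. The vertical component of this drift is $-2\pi e^{-3y}\cos\xi$. The kick therefore changes the height by
$$2\pi\beta^2(e^{-y}-e^{-3y})\cos(x+\alpha)+O(\beta^3e^{-y}),\tag{12}$$
and changes $\xi$ by $O(\beta^2e^{-y})$, both in $C^1$. For $s>0$ there is an additional translation by $(0,s)$ and an error $O(s\beta e^{-y})$, which (12) absorbs.

At the start of the hold, $J$ is obtained from the kicked vector by a linear functional $(0,1)+O(k)$. This functional does not depend on $\alpha$, and its dependence on the position has Lipschitz constant $O(k)$. For $y\ge1$, both $e^{-y}-e^{-3y}$ and $e^{-y}-3e^{-3y}$ exceed $e^{-y}/2$. Differentiating (12), we find for $1\le y\le\frac13\log S$ that
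$$J=J_0+\beta^2e^{-y}|Z|\big(a_0\cos(\alpha-\alpha_0)+O(\beta)\big),\qquad a_0\ge1.$$
Here $Z$ is the vector at birth, and $J_0,a_0,\alpha_0$ are determined before $\alpha$ is drawn. Hence $|J|\ge\beta^3e^{-y}|Z|$ outside a set of phases of probability $O(\sqrt\beta)$.

Put $y_*=(\frac13-\varkappa)\log S$, and let $1\le y\le y_*$. For the good phases, (11) gives $|MZ|\ge c_\beta Se^{-3y}|Z|$. For every phase, $|MZ|\gtrsim|Z|/S$. Choose $\beta$ small compared with $\varkappa^2$. Conditionally on the past, the expectation of $\log(|MZ|/|Z|)$ is then at least
$$(1-C\sqrt\beta)(\log S-3y)-C\sqrt\beta\log S-C_\beta.\tag{13}$$
This is nonnegative, and it exceeds $\frac14\log S$ when $y\le\frac16\log S$.

**Step 5: The expected stretching.** Start the linearised equation at $t_j$ from $Z=X'-X$, and put
$$g_j=\log\big(|Z(t_{j-1})|/|Z(t_j)|\big).$$

Divide the clock interval $[4S,\frac17S\log S]$ into windows of length $3S$. By (10), the height stays in $[1,\frac16\log S]$ during this interval. In these units, candidates have intensity $(1+o(1))\,dx\,d\theta/(RS)$. In each window, the following event therefore has conditional probability bounded below by an absolute constant: exactly one candidate arrives within $20R$ of the reference centre, and it arrives in the last five sixths of the final third of the window, within $R/2$ of that centre.

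All nearby older packets have died by then, so this candidate is accepted and has $\kappa=1$. By (13), the packets with $\kappa=1$ and $1\le y\le y_*$ contribute at least $c_1\log^2S$ in expectation, where $c_1$ is absolute.

There are $O(1)$ packets with $y<1$. The expected number of later packets with $0<\kappa<1$ is $O(HR_0/R)$. By (11), each of these loses at most $C\log S$.

For the packets with $y>y_*$, use the norm $|Z_1|+S^{1/3}|Z_2-sZ_1|$. In this norm, (11) gives
$$\log\|M^{-1}\|\lesssim\log(1+CS^{1/3}e^{-y})+S^{-14}.$$
The heights increase by at least $1/2$ from one packet to the next, and $S^{1/3}e^{-y_*}=S^\varkappa$. Including the change of norm, the total loss is thus $O(\varkappa^2\log^2S+\log S)$. Choose $\varkappa$ small compared with $\sqrt{c_1}$. For large $S$, we conclude that
$$\mathbb E[g_j\mid\mathcal F_{t_j}]\ge\frac{c_1}2\log^2S-C\log S\ge\log\Lambda+6.\tag{14}$$

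**Step 6: From tangent vectors to pairs.** Put $B=S^2$. By Steps 1 and 2, the integrals over $[t_j,t_{j-1}]$ of $\sup|\nabla u|$ and $\ell_j\sup|\nabla^2u|$, with suprema over $B(X,S^{-4}\ell_j)$, are at most $B$. In particular, $|g_j|\le B$.

If $|X-X'|\le e^{-5B}\ell_j$ at time $t_j$, Gronwall's inequality shows that $|X-X'|\ge|Z|/2$ at time $t_{j-1}$. Otherwise, it shows that $|X-X'|\ge e^{-6B}\ell_j$ at time $t_{j-1}$, since inside this ball the distance can contract by at most $e^{-B}$. Define
$$L_j=\log\frac{\ell_j}{|X-X'|(t_j)},\qquad a_j=\log\Lambda+1-g_j.$$
In both cases, $L_{j-1}\le\max(7B,L_j+a_j)$.

By (14) and Azuma's inequality, for every $m\le N$,
$$\mathbb P\Big(\sum_{j\le m}a_j\ge K-4m\Big)\le\exp\Big(-\frac{K+m}{CB^2}\Big),$$
conditionally on the crossing. Fix $K$ so that these bounds sum to at most $1/10$. Outside the exceptional events, the recursion gives
$$L_0\le\max(7B+K,\ L_N+K-4N).$$

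It remains to bound $L_N$. Given $x$ and the field, $X'_t$ has density at most $S/(\pi\epsilon^2)$. Also $\|u\|_\infty\lesssim2^N$. A union bound over times spaced by $r2^{-N}$ gives
$$\mathbb P\Big(\inf_t|X_t-X'_t|\le r\Big)\lesssim S\,2^Nr/\epsilon^2 .$$
Taking $r=\epsilon^2e^{-2N}$, we get $L_N\le3N$ with probability tending to one as $N\to\infty$. Since $\frac7{16}\cdot\frac9{10}>\frac13$, the proposition holds with $c_*=\ell_0e^{-7B-K}$. ∎

### 3.3 Proof of Theorem A and Corollary B

For every realisation, let $u$ and $D$ be the limits in Proposition 2.2. The curves converge uniformly by (c). By (4), the measure $-\Delta\phi^n$ is nonnegative, with mass $(1-s)2\pi(2-t)$. Claims 1 and 2 follow on passing to the limit.

Choose $\epsilon_k\to0$, and let $N_k\to\infty$ be large enough for Proposition 2.3. By Fatou's lemma, there are a realisation and a subsequence along which at least a quarter of the pairs $(x,x')$ separate to distance $c_*$. We fix them.

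No further subsequence of the flows can converge in measure on $B(0,3)$, uniformly in time. Indeed, translation is continuous in measure for the limiting map, so the proportion of separating pairs would tend to zero.

By (7), trajectories starting in $B(0,3)$ stay there. Moreover,
$$\int_{B(0,3)}\int_0^1|\dot X^N_t|^2\,dt\,dx$$
is bounded uniformly in $N$. Pass to a subsequence along which $X^N_t$ converges weakly in $L^2(B(0,3))$ for every rational $t$. By the last bound and the preceding paragraph, the convergence fails to be strong at some time $t_*>0$.

There is then a smooth, compactly supported $g$ with $|g|\le1$ such that, along a subsequence, $g\circ X^N_{t_*}$ converges weakly but not strongly to some $\vartheta$. These functions have supports in a common ball. Since $X^N_{t_*}$ pushes $D_0$ to $D^N_{t_*}$,
$$\int D_0\,\vartheta^2<\lim_N\int D_0\,(g\circ X^N_{t_*})^2=\int D_{t_*}\,g^2.\tag{15}$$

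Consider the following two solutions of (1) for $u^N$:
$$\rho^N_t=D^N_t\,\big(g\circ X^N_{t_*}\circ(X^N_t)^{-1}\big),\qquad\tilde\rho^N_t=D^N_t\,\big(\vartheta\circ(X^N_t)^{-1}\big).$$
Along a subsequence, they converge weakly at every time to solutions $\rho,\tilde\rho$ for $u$. Both limits are bounded in absolute value by $D$, and both have initial datum $D_0\vartheta$.

We have $\rho_{t_*}=D_{t_*}g$. On the other hand, lower semicontinuity gives
$$\int\tilde\rho_{t_*}^2/D_{t_*}\le\int D_0\,\vartheta^2 .$$
By (15), $\rho_{t_*}\ne\tilde\rho_{t_*}$. The solutions $\rho+2D$ and $\tilde\rho+2D$ prove Theorem A.

For Corollary B, consider $(\rho^N-\tilde\rho^N)/2$. It tends weakly to zero at time $0$, and hence tends to zero in $W^{-1,1}$. At time $t_*$, it has a nonzero weak limit. Reversing time on $[0,t_*]$ and rescaling this interval to $[0,1]$ gives the result. ∎

## 4 Appendix

### 4.1 Proof of Proposition 3.1

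Write $\Gamma=\Gamma^n$ and $m(x,r)=w(x,r)(\ell r)^{1/2}$. By (G2), for $\ell\le r'\le r$ and $|x-x'|\le2r$,
$$(r'/r)^{11/20}\,m(x,r)\lesssim m(x',r')\lesssim(r'/r)^{9/20}\,m(x,r).\tag{16}$$
Scales between $\ell_0$ and the diameter of $\Gamma$ affect only the constants below.

*Harmonic measure.* We use a standard argument for flat boundaries; compare [15]. Let $0\le U\le1$ be harmonic in $\Omega_\pm\cap B(x,r)$ and vanish on $\Gamma$. By (G1) and comparison with a half-disc, $U\le C(\lambda+\delta)$ on $B(x,\lambda r)$. Fix $\lambda$, and then $\delta$, so that this is at most $\lambda^{3/4}$. This is the choice of $\delta$ used throughout the paper. By iteration, the harmonic measure of $\Gamma\setminus B(x,r)$ seen from $z$ is $\lesssim(|z-x|/r)^{3/4}$.

*Conjugate functions.* Let $U$ be the bounded harmonic extension to $\Omega_\pm$ of a function $b$ with $\|b\|\le1$. Summing over dyadic annuli and using $11/20<3/4$ in (16), we get
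$$\operatorname*{osc}_{\Omega_\pm\cap B(x,r)}U\lesssim m(x,r),\qquad r\ge\ell.$$
We apply interior estimates at distances larger than $\ell$, and boundary Schauder estimates [12, Section 8.11] at scale $\ell$. These give the gradient bound in the proposition for $U$, without the factor $H^3\varepsilon$.

The conjugate $U^*$ is single-valued, including in $\Omega_+$, because $U$ is bounded. It satisfies the same gradient bound. By (G1), two points $x,x'\in\Gamma$ at distance $r\ge\ell$ can be joined by a path which leaves $\Gamma$ through the dyadic scales from $\ell$ to $r$ and then returns through them. At each scale $r'$, the path has length $O(r')$ and stays at distance comparable to $r'$ from $\Gamma$. By (16),
$$|U^*(x)-U^*(x')|\lesssim\sum_{\ell\le r'\le r}\big(m(x,r')+m(x',r')\big)\lesssim m(x,r).$$
The operators $\mathcal H_+:\operatorname{Im}E_+\mapsto\operatorname{Re}E_+$ and $\mathcal H_-:\operatorname{Re}E_-\mapsto\operatorname{Im}E_-$, acting on traces of bounded holomorphic functions modulo constants, are thus bounded for $\|\cdot\|$. Their bounds do not depend on $n$ or $S$.

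*The case $g_\pm=0$.* For $b=\operatorname{Im}E_+$, the boundary conditions become
$$b=Q+s\,\mathcal H_-(\mathcal H_+b-P).\tag{17}$$
For large $S$, a Neumann series solves this equation with $\|b\|\lesssim\varepsilon$. The gradient bound follows from the preceding step.

*The general case.* Extend $g_\pm$ across $\Gamma$ with the same local bounds and with support within $3H\ell$ of $\Gamma$. Let $C_\pm=(\pi z)^{-1}*g_\pm$, so that $\bar\partial C_\pm=g_\pm$. By (G2) and (G3),
$$\int_{B(x,r)}|g_\pm|\lesssim\varepsilon H\,w(x,r)\,\ell r\,(r/\ell)^{1/10},\qquad r\ge\ell.$$
We sum this bound dyadically against the Cauchy kernel and its derivatives, and use the Schauder estimate on balls of radius $\ell$. This gives
$$\operatorname*{osc}_{\Gamma\cap B(x,r)}C_\pm\lesssim\varepsilon H\,w(x,r)\,\ell\,(r/\ell)^{1/10}.$$
Similarly, $|\nabla C_\pm|\lesssim\varepsilon H\,w(x,d)(\ell/d)^{9/10}$ at distance $d\ge6H\ell$. At smaller distances, $\nabla C_\pm=O(\varepsilon H\,w(x,\ell))$ in $C^{1/2}$ on the scale $\ell$.

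Hence $C_\pm$ satisfy the asserted gradient bound, and their traces have norm $O(\varepsilon H)$. Subtracting them reduces the problem to the case $g_\pm=0$. ∎

### 4.2 Proof of Proposition 2.1

Flatten the graph by the map $(x,y)\mapsto(x,y-f(x))$. The periodic Dirichlet problems become small perturbations of those for the two half-planes. Their solution operators, and the conjugation operators $\mathcal H_\pm$, are bounded on $C^{10,1/2}$ modulo constants and depend smoothly on $f$.

The system (5) is equation (17) with
$$P=(1-s)f,\qquad Q=-(1-s)(f+\partial_x^{-1}g).$$
For small $s$, it has a unique solution modulo constants. This solution depends smoothly on $(f,g,s)$ and has size $O(|f|+|g|)$. We fix the constants by requiring decay at infinity. The factor $e^{-|y|}$ follows by expanding $G_\pm$ in Fourier series on $|y|\ge1$. ∎
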